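\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=22mm]{geometry}
\usepackage{lmodern}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tD}{\widetilde{\mathcal{D}}}
\newcommand{\frakD}{\mathfrak{D}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\renewcommand{\rho}{\varrho}
\renewcommand{\epsilon}{\varepsilon}

\title{A short proof of the backward construction of branching Brownian motion with large displacement}
\author{Claude}
\date{Autonomous unpublished manuscript}

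\begin{document}

\maketitle

\begin{abstract}
Berestycki, Brunet, Cortines and Mallein described branching Brownian motion with an atypically large maximum by means of a spine run backward in time, and proved that the large deviation constant and the decoration depend continuously on the speed. We give a short and self-contained proof of their theorem. It rests on an identity, exact at finite times, in which the conditioning only randomizes the drift of the spine. The large deviation constant then appears as the distribution function of one random variable, a critical slope. No change of measure is used, and no estimate on the maximum other than the first moment bound.
\end{abstract}

\section{Introduction}

The extremal particles of a spatial branching process come in clusters of close relatives. For branching Brownian motion this was established in \cite{ABBS,ABK}, and the law of a cluster, called the \emph{decoration}, can be obtained by conditioning the process to send a particle unusually far. This article is concerned with that conditioning.

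In a branching Brownian motion, one particle starts from $0$, and all particles independently follow standard Brownian motions and split in two at rate $1$. We write $\calN_t$ for the population at time $t$, and $X_s(u)$ for the position at time $s\le t$ of $u \in \calN_t$ or of its ancestor. The maximum, and the process seen from the maximum, are
\[
  M_t := \max_{u \in \calN_t} X_t(u) \quad \text{and} \quad \cE^*_t := \sum_{u \in \calN_t} \delta_{X_t(u)-M_t}.
\]
Radon point measures on $\R$ are always equipped with the vague topology. The two objects of interest are
\begin{align}
  C(\rho) &:= \rho \lim_{t \to \infty} t^{1/2} \rme^{(\rho^2-1)t}\, \P\big(M_t \geq \sqrt{2} \rho t\big), && \rho \in [1,\infty), \label{eq:C}\\
  \frakD^\rho &:= \lim_{t \to \infty} \P\big( \cE^*_t \in \cdot \,\big|\, M_t \geq \sqrt{2}\rho t \big), && \rho \in (1,\infty), \label{eq:D}
\end{align}
the second limit being a weak limit. By convention, $\frakD^\infty$ is the law of the deterministic measure $\delta_0$.

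The asymptotics \eqref{eq:C} go back to Chauvin and Rouault \cite{CR}, and the function $C$ was investigated further by Derrida, Meerson and Sasorov \cite{DMS}. Bovier and Hartung \cite{BH14,BH15} found the laws $\frakD^\rho$ as the decorations of variable speed branching Brownian motions. Berestycki, Brunet, Cortines and Mallein \cite{BBCM} then gave the following construction of both objects.

Take three independent ingredients: a standard Brownian motion $B$, the points $\sigma_1<\sigma_2<\cdots$ of a Poisson process of rate $2$ on $(0,\infty)$, and independent copies $(X^{(k)},\calN^{(k)})$, $k \geq 1$, of the branching Brownian motion. For $t \in (0,\infty]$ and $\rho \in \R$, set
\begin{equation}
  \label{eq:tD}
  \tD^\rho_t := \delta_0 + \sum_{k\, :\, \sigma_k \leq t}\ \sum_{u \in \calN^{(k)}_{\sigma_k}} \delta_{B_{\sigma_k} - \sqrt{2}\rho\sigma_k + X^{(k)}_{\sigma_k}(u)}.
\end{equation}
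We also put $\tD^\infty_t := \delta_0$, and abbreviate $\tD^\rho := \tD^\rho_\infty$. The finitely many atoms with a given index $k$ form the \emph{$k$th family}. Our aim is to give a simpler proof of the following result, in which we include the existence of the limits.

\begin{theorem}[{\cite[Theorem 1.1]{BBCM}}]
\label{thm:main}
The limits \eqref{eq:C} and \eqref{eq:D} exist, and the following hold.
\begin{enumerate}[label=(\roman*)]
  \item For $\rho \in (1,\infty)$, we have $C(\rho) = \frac{1}{\sqrt{4\pi}} \P\big(\tD^\rho((0,\infty)) = 0\big) > 0$. Moreover $C(1)=0$, and $C$ extends to a continuous function on $[1,\infty]$ with $C(\infty) = 1/\sqrt{4\pi}$.
  \item For $\rho \in (1,\infty]$, the measure $\tD^\rho$ is a.s.\ Radon and $\frakD^\rho = \P\big(\tD^\rho \in \cdot \,\big|\, \tD^\rho((0,\infty)) = 0\big)$. The map $\rho \mapsto \frakD^\rho$ is weakly continuous on $(1,\infty]$.
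\end{enumerate}
\end{theorem}

The proof is organized around one random variable. Let $M^{(k)}$ be the maximum of $X^{(k)}$ at time $\sigma_k$. We define the \emph{slope} $S_k$ of the $k$th family and the \emph{critical slope} $R$ by
\[
  S_k := \frac{B_{\sigma_k} + M^{(k)}}{\sqrt{2}\,\sigma_k}, \qquad R_t := \sup_{k\, :\, \sigma_k \leq t} S_k, \qquad R := R_\infty,
\]
with $\sup \emptyset = -\infty$. The rightmost atom of the $k$th family in \eqref{eq:tD} is at $\sqrt{2}\sigma_k(S_k-\rho)$, so that
\begin{equation}
  \label{eq:slope}
  \tD^\rho_t((0,\infty)) = 0 \iff R_t \leq \rho.
\end{equation}
Part (i) thus says that $\sqrt{4\pi}\,C$ is the distribution function of $R$, and that $R$ is a finite random variable with no atom and with essential infimum $1$.

Let us compare with earlier work. The proof in \cite{BBCM} tilts the process by an additive martingale and applies the spinal decomposition theorem. It controls the families with exponential tail bounds, uniform in $t$, for $M_t - \sqrt{2}t + \frac{3}{2\sqrt{2}}\log t$ (see \cite{Bramson,Fang}), and the lower tail is what yields $C(1)=0$. It then passes to the limit with a uniform pathwise bound on Brownian bridges, and takes the value of $C(\infty)$ from \cite{BH15}. A Feynman--Kac derivation of the formula for $C$ is also sketched there. The spine method was later carried over to branching random walks by Luo \cite{Luo}, and to branching Brownian motion with absorption by Berestycki, Liu, Mallein and Schweinsberg \cite{BLMS}.

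We keep three ideas from this literature. The line of descent branching at rate $2$ comes from \cite{CR}; we derive the version we need in a few lines. Its time reversal, and the coupling of a bridge with a Brownian motion by a linear correction, are used in \cite{BBCM}. That first moment bounds suffice to discard the old families can be seen in \cite{Luo,BLMS}.

The simplification comes from two observations. First, a linear correction of $B$ in \eqref{eq:tD} is exactly a change of $\rho$. The conditioned process is therefore described by \eqref{eq:tD} itself, at a random parameter, and convergence in $t$ and continuity in $\rho$ become a single statement. Second, the resulting identity holds for every real $\rho$. When it is applied slightly \emph{below} $\rho=1$, the trivial bound $\P(M_t \geq \sqrt{2}\rho t) \leq 1$ forces $R>1$. This removes the deepest input of the original proof, the localization of $M_t$. As a result, no theorem on branching processes is quoted below. We only use textbook properties of Brownian motion and of Poisson processes.

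Section~\ref{sec:backward} contains the identity and the properties of $R$, from which Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}. Section~\ref{sec:application} gives an application to the tail of $M_t$ and two questions.

\section{Backward decomposition with a random drift}
\label{sec:backward}

We normalize by the mean number of particles above $\sqrt{2}\rho t$ at time $t$. By the usual Gaussian tail estimate,
\begin{equation}
  \label{eq:mills}
  a_t(\rho) := \rme^t\, \P\big(B_t \geq \sqrt{2}\rho t\big) \sim \frac{\rme^{(1-\rho^2)t}}{\rho\sqrt{4\pi t}} \quad \text{as $t \to \infty$, uniformly in $\rho \geq 1/2$.}
\end{equation}
For $t \in (0,\infty)$ and $\rho \in \R$, let $Y_{t,\rho}$ be a centred Gaussian variable of variance $t$ conditioned to be at least $\sqrt{2}\rho t$. We take these variables independent of the ingredients of \eqref{eq:tD}, and define the random parameter
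\[
  \Theta_{t,\rho} := \frac{Y_{t,\rho} + B_t}{\sqrt{2}\,t}.
\]

\begin{lemma}
\label{lem:exact}
For all $t \in (0,\infty)$, $\rho \in \R$ and bounded measurable $F$,
\begin{equation}
  \label{eq:exact}
  \E\Big( F(\cE^*_t) \ind{M_t \geq \sqrt{2}\rho t} \Big) = a_t(\rho)\, \E\Big( F\big(\tD_t^{\Theta_{t,\rho}}\big) \ind{R_t \leq \Theta_{t,\rho}} \Big).
\end{equation}
In particular,
\begin{equation}
  \label{eq:tail}
  \P\big(M_t \geq \sqrt{2}\rho t\big) = a_t(\rho)\, \P\big(R_t \leq \Theta_{t,\rho}\big).
\end{equation}
\end{lemma}

\begin{proof}
Label the particles of generation $n \geq 0$ by the words $u \in \{1,2\}^n$, and let $0<s_1<\dots<s_n<t$. Lifetimes being standard exponential variables, the probability that a given $u$ is alive at time $t$, its ancestors having split at times $t-s_n, \dots, t-s_1$, is $\rme^{-t}\,\dd s_1 \cdots \dd s_n$. The sum over the $2^n$ words is
\[
  \rme^t \times 2^n \rme^{-2t}\, \dd s_1 \cdots \dd s_n,
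\]
which is $\rme^t$ times the law of $(\sigma_k : \sigma_k \leq t)$. Given $u$ and these times, the reversed path $(X_{t-s}(u)-X_t(u))_{s \leq t}$ is a standard Brownian motion, whose endpoint is $-X_t(u)$. The sibling born at time $t-s_k$ starts from this path an independent branching Brownian motion, which runs for a time $s_k$. Hence, for bounded measurable $G$,
\begin{equation}
  \label{eq:manyToOne}
  \E\Big( \sum_{u \in \calN_t} G\Big(X_t(u), \sum_{v \in \calN_t} \delta_{X_t(v)-X_t(u)}\Big) \Big) = \rme^t\, \E\Big( G\big({-B_t}, \tD^0_t\big) \Big).
\end{equation}

We now resample the endpoint of $B$. Let $Y$ be an independent centred Gaussian variable of variance $t$, and $\Theta := (Y+B_t)/(\sqrt{2}t)$. Since $(B_s - \frac{s}{t}B_t)_{s \leq t}$ is independent of $B_t$, the process
\[
  B_s - \sqrt{2}\,\Theta s = \Big(B_s - \frac{s}{t}B_t\Big) - \frac{s}{t}Y, \qquad s \leq t,
\]
is again a standard Brownian motion, independent of the $\sigma_k$ and the $X^{(k)}$, and its endpoint is $-Y$. Substituting it for $B$ turns the right-hand side of \eqref{eq:manyToOne} into $\rme^t\, \E\big(G(Y,\tD^\Theta_t)\big)$.

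Finally, take $G(x,\mu) = \ind{x \geq \sqrt{2}\rho t} \ind{\mu((0,\infty))=0} F(\mu)$. Distinct particles a.s.\ occupy distinct positions at time $t$, so only the rightmost particle contributes to the left-hand side of \eqref{eq:manyToOne}, which is then the left-hand side of \eqref{eq:exact}. On the right-hand side, use \eqref{eq:slope} and condition on $\{Y \geq \sqrt{2}\rho t\}$.
\end{proof}

Each of the two probabilities in \eqref{eq:tail} is at most $1$, whence
\begin{equation}
  \label{eq:two}
  \P\big(M_t \geq \sqrt{2}\rho t\big) \leq a_t(\rho) \qquad \text{and} \qquad \P\big(R_t \leq \Theta_{t,\rho}\big) \leq \frac{1}{a_t(\rho)}.
\end{equation}
The first inequality will bound the slopes from above, and the second will bound $R$ from below.

\begin{lemma}
\label{lem:slope}
For every $\rho \in (1,\infty)$, a.s.\ only finitely many of the $S_k$ exceed $\rho$, and
\[
  \P(R \leq \rho) > 0, \qquad \P(R = \rho) = 0.
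\]
Moreover, $1 < R < \infty$ a.s.
\end{lemma}

\begin{proof}
Fix $1<r<\rho$ and write $q_s(x) := \P(M_s > x)$. Given $B$, the marking theorem for Poisson processes shows that $\#\{k : S_k > \rho\}$ is a Poisson variable with mean
\[
  2 \int_0^\infty q_s\big(\sqrt{2}\rho s - B_s\big)\, \dd s.
\]
Almost surely $B_s/s \to 0$, so by \eqref{eq:two} the integrand is at most $a_s(r)$ for large $s$, and the mean is finite by \eqref{eq:mills}. A Poisson variable with finite mean is a.s.\ finite, and vanishes with positive probability. This proves the first claim, as well as $R<\infty$ a.s.\ and $\P(R \leq \rho)>0$.

As only finitely many slopes exceed $r$, a.s.\ on $\{R=\rho\}$ we have $S_k = \rho$ for some $k$. This has probability $0$, because $S_k$ is a non-degenerate Gaussian variable given $(\sigma_k,M^{(k)})$.

It remains to show that $R>1$. For integers $n \geq 1$, let $r_n := 1-n^{-1/2}$. If $B_n \geq \sqrt{2n}$, then $\Theta_{n,r_n} \geq r_n + n^{-1/2} = 1$. Since $R_n \leq R$, we get from \eqref{eq:two} and \eqref{eq:mills} that
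\[
  \P\big(R \leq 1,\ B_n \geq \sqrt{2n}\big) \leq \P\big(R_n \leq \Theta_{n,r_n}\big) \leq \frac{1}{a_n(r_n)} \sim \sqrt{4\pi n}\; \rme^{1-2\sqrt{n}}.
\]
This is summable. By the Borel--Cantelli lemma, a.s.\ on $\{R \leq 1\}$ we have $B_n < \sqrt{2n}$ for all large $n$. But $\limsup_n B_n/\sqrt{n} = \infty$ a.s., so $\P(R \leq 1)=0$.
\end{proof}

\section{Representation and continuity of the conditioned extremal process}
\label{sec:proof}

Fix a bounded continuous function $F$ on the space of Radon point measures, and write
\[
  H(t,\theta) := F\big(\tD^\theta_t\big) \ind{R_t \leq \theta}
\]
for the quantity appearing in \eqref{eq:exact}. The next lemma gives both the limit in $t$ and the continuity in $\rho$.

\begin{lemma}
\label{lem:continuity}
Let $\rho \in (1,\infty]$. Almost surely, $\tD^\theta$ is Radon for all $\theta$ in a neighbourhood of $\rho$, and $H(t,\theta) \to H(\infty,\rho)$ as $(t,\theta) \to (\infty,\rho)$, where infinite values of $t$ and $\theta$ are allowed.
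\end{lemma}

\begin{proof}
Fix $1<r<r'<\rho$. By Lemma~\ref{lem:slope}, a.s.\ $S_k \leq r$ for all large $k$. For these $k$ and all $\theta \geq r'$, the atoms of the $k$th family are at most $-\sqrt{2}(r'-r)\sigma_k$, which tends to $-\infty$. Hence a given compact set is only reached by a finite set of families, which can be chosen independently of $t$ and of $\theta \geq r'$. These families are all present once $t$ is large. Their finitely many atoms are continuous functions of $\theta$, and tend to $-\infty$ as $\theta \to \infty$. Thus $\tD^\theta$ is Radon for $\theta \geq r'$, and $\tD^\theta_t \to \tD^\rho$ vaguely. The indicator converges too, since $R_t \uparrow R$ and $R \neq \rho$ a.s.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\rho \in [1,\infty)$. We have $Y_{t,\rho} \geq \sqrt{2}\rho t$ and, by \eqref{eq:mills}, for every $\epsilon>0$,
\[
  \P\big(Y_{t,\rho} \geq \sqrt{2}(\rho+\epsilon)t\big) = \frac{a_t(\rho+\epsilon)}{a_t(\rho)} \xrightarrow[t \to \infty]{} 0.
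\]
As $B_t/t \to 0$, it follows that $\Theta_{t,\rho} \to \rho$ in probability. Any sequence of times tending to infinity thus has a subsequence along which this convergence is almost sure. For $\rho>1$, Lemmas~\ref{lem:exact} and~\ref{lem:continuity} and bounded convergence then give
\begin{equation}
  \label{eq:limit}
  \frac{1}{a_t(\rho)}\, \E\Big( F(\cE^*_t) \ind{M_t \geq \sqrt{2}\rho t} \Big) = \E\big(H(t,\Theta_{t,\rho})\big) \xrightarrow[t \to \infty]{} \E\Big( F\big(\tD^\rho\big) \ind{R \leq \rho} \Big) =: \Psi_F(\rho).
\end{equation}
For $\rho=1$, we have $\P(R_t \leq \Theta_{t,1}) \to 0 = \P(R \leq 1)$, because $R_t \uparrow R>1$.

Take $F \equiv 1$ in \eqref{eq:limit}, or use \eqref{eq:tail} if $\rho = 1$. In view of \eqref{eq:mills}, the limit \eqref{eq:C} exists and
\begin{equation}
  \label{eq:cdf}
  C(\rho) = \frac{1}{\sqrt{4\pi}}\, \P(R \leq \rho) \qquad \text{for all } \rho \in [1,\infty).
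\end{equation}
By \eqref{eq:slope}, this is the formula in (i). By Lemma~\ref{lem:slope}, the distribution function of $R$ is continuous, vanishes at $1$, is positive on $(1,\infty)$ and tends to $1$ at infinity. This proves (i).

Dividing \eqref{eq:limit} by the same relation for $F \equiv 1$, we obtain for $\rho \in (1,\infty)$
\[
  \lim_{t \to \infty} \E\big( F(\cE^*_t) \,\big|\, M_t \geq \sqrt{2}\rho t \big) = \frac{\Psi_F(\rho)}{\Psi_1(\rho)} = \E\Big( F\big(\tD^\rho\big) \,\Big|\, \tD^\rho((0,\infty)) = 0 \Big).
\]
So the limit \eqref{eq:D} exists and is given by the formula in (ii). That formula also holds at $\rho=\infty$, where $\tD^\infty = \delta_0$. Lastly, by Lemma~\ref{lem:continuity} with $t=\infty$ and bounded convergence, $\Psi_F(\rho) = \E(H(\infty,\rho))$ is continuous on $(1,\infty]$. Since $\Psi_1>0$ there, $\int F \,\dd\frakD^\rho = \Psi_F(\rho)/\Psi_1(\rho)$ is continuous on $(1,\infty]$ as well. This proves (ii).
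\end{proof}

\section{An application and further questions}
\label{sec:application}

Because \eqref{eq:tail} is exact, it also shows that the comparison of the tail of $M_t$ with the first moment is monotone and uniform in the speed.

\begin{corollary}
For every $t>0$, the function $\rho \mapsto \P(M_t \geq \sqrt{2}\rho t)/a_t(\rho)$ is non-decreasing on $\R$, and
\[
  \lim_{t \to \infty}\ \sup_{\rho \in \R} \left| \frac{\P(M_t \geq \sqrt{2}\rho t)}{a_t(\rho)} - \P(R \leq \rho) \right| = 0.
\]
\end{corollary}

\begin{proof}
By \eqref{eq:tail}, the ratio equals $\P(Y_{t,\rho} \geq \sqrt{2}tR_t - B_t)$. The variable $Y_{t,\rho}$ is independent of $(R_t,B_t)$ and stochastically non-decreasing in $\rho$, which gives the monotonicity. The ratio converges to $\P(R \leq \rho)$ for $\rho \geq 1$ by \eqref{eq:cdf}, and for $\rho<1$ by monotonicity. Non-decreasing $[0,1]$-valued functions that converge pointwise to a continuous distribution function converge uniformly.
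\end{proof}

We close with two questions on the method. Our proof that $R>1$ gives no rate of decay for $C(\rho)$ as $\rho \downarrow 1$. A linear decay was predicted in \cite{DMS}, and sharp estimates in the neighbouring regime of moderate deviations were obtained by Chataignier \cite{Chataignier} with a second moment method. Can the linear decay be read directly from \eqref{eq:tail}? Also, the resampling of the endpoint in Lemma~\ref{lem:exact} is specific to Gaussian displacements. It would be interesting to find a substitute for the general branching random walks of \cite{Luo}, where a local limit theorem is used instead.

\end{document}
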